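# Pair excitations and parameters of state of Fermi gases beyond Gaussian fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum $\omega_q^2=c^2q^2+\lambda q^4+\dots$ of pair excitations in a superfluid Fermi gas is derived beyond the Gaussian approximation, using the expansion in $d=4-\epsilon$ dimensions. The first non-Gaussian contribution to $\lambda$ is a two-loop gradient term. We obtain it for couplings from the BEC regime to unitarity. At unitarity it can be evaluated in closed form, which leads to
$$\lambda=\tfrac14\left[1-\left(3\ln2-\tfrac{89}{48}\right)\epsilon^2+\tfrac38\,\epsilon^3\ln\epsilon+O(\epsilon^3)\right].$$
Only the constant term and the absence of a linear term were known before. We also find the $q^6$ term and the gradient coefficient of the density functional. The spectrum determines the thermodynamic functions and the second sound velocity at temperatures of order $mc^2$, for a chemical potential imbalance below the gap.

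PACS numbers: 03.75.Ss, 05.30.Fk, 03.75.Kk

## 1 Introduction

At low temperatures, a paired Fermi gas is governed by its gapless pair excitations,
$$\omega_q^2=c^2q^2+\lambda q^4+\dots\tag{1}$$
The sound velocity $c$ follows from the equation of state, but the gradient parameter $\lambda$ does not. It controls the leading correction to phonon thermodynamics, and its sign decides whether a phonon can decay into two.

Klimin, Tempere and Devreese [1] calculated $c$ and $\lambda$ for an imbalanced gas within the Gaussian pair fluctuation (GPF) theory, and used them in the fermion-boson model of Salasnich [2]. Later work completed the Gaussian description. Kurkjian, Castin and Sinatra [3] included the fourth-order terms of the inverse pair propagator and found $\lambda\approx0.084$ at unitarity and $T=0$. Landau damping was treated in Refs. [4,5]. The Gaussian approximation has no small parameter at unitarity, however. Bragg spectroscopy suggested a concave branch [6], this interpretation has been questioned, and the value of $\lambda$ is listed among the open problems of the field [7].

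A systematic method is the expansion of Nishida and Son in $\epsilon=4-d$ [8]. Arnold, Drut and Son carried it to three loops for the equation of state [9]. For the spectrum, the most advanced result we know of is that of Rupak and Schäfer [10] (see also Ref. [11]). In the notation of Eq. (1) it reads $\lambda=\frac14+O(\epsilon^2)$. This is just the value for a weakly interacting gas of pointlike molecules, and GPF reproduces it.

In the present work we calculate the terms of order $\epsilon^2$ and $\epsilon^3\ln\epsilon$. They contain the first deviation from the molecular value at unitarity and the first correction to GPF. The main step is an analytic evaluation of the momentum dependence of the two-loop pair self-energy, which Ref. [10] needed only at zero momentum. All results are asymptotic expansions in $\epsilon$, derived by diagrammatic perturbation theory.

## 2 Formalism

### 2.1 Path-integral approach near four dimensions

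We consider two spin states with a zero-range interaction and chemical potentials $\mu\pm\zeta$, in units $\hbar=k_B=2m=1$. In these units $\lambda$ equals the curvature parameter $\gamma$ of Refs. [3,7]. We start with $T=\zeta=0$ and relax this in Sec. 2.5.

Let $\phi=\rho e^{i\theta}$ be the Hubbard–Stratonovich pair field, $\Delta$ its mean value, and $W=\Delta^2$. We use the following properties of its effective action [8,9,12].

**(i)** The fermion loop has a pole at $d=4$, which provides the action of a free boson,
$$\frac1{g^2}\int\bar\phi\left(\partial_\tau-\tfrac12\nabla^2-\mu_B\right)\phi,\qquad g^2=32\pi^2\epsilon,\qquad\mu_B=2\mu+\varepsilon_b.\tag{2}$$
Here $\varepsilon_b$ is the two-body binding energy. At leading order the density is $n=2W/g^2$, while $\mu_B$ and $c^2$ are $O(\epsilon\Delta)$.

**(ii)** Once the pole is subtracted from self-energy insertions, a diagram with $L$ loops and internal momenta $k^2\sim\Delta$ is $O(\epsilon^{L-1})$.

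**(iii)** Soft bosons, with $k^2\sim\epsilon\Delta$, require Bogoliubov propagators. Each soft loop has the relative size $c^4/n=O(\epsilon^3)$, up to a logarithm.

On the BEC side $\mu/\Delta$ is negative and of order one. We call the range $\mu=O(\epsilon\Delta)$ the *unitarity window*. There $\mu_B=2c^2=\epsilon\Delta$ at leading order.

The spectrum solves $M_\theta M_a=M_x^2$, where $M_\theta$, $M_a$ and $M_x$ are the phase, amplitude and mixed elements of the inverse pair propagator. We count $q^2$ and the frequency $z$ as $O(\epsilon\Delta)$ and set the soft loops aside until Sec. 2.4. Then
$$\begin{aligned}M_\theta&=Aq^2-Iz^2+A_4q^4,\\ M_a&=G+Bq^2-I'z^2+B_4q^4,\\ M_x&=z\,(C+C_2q^2).\end{aligned}\tag{3}$$
By (i) and (ii), $A\simeq B\simeq C/2$ are $O(1/\epsilon)$ and the other coefficients are $O(1)$. The omitted terms are of relative order $\epsilon^3$. Up to relative corrections $O(\epsilon^2)$, the solution is
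$$z_0^2=\frac{GA}{C^2}\,q^2+\frac{AB}{C^2}\,q^4.\tag{4}$$

Two loops change each coefficient by $O(\epsilon)$. They therefore affect $\lambda$ at order $\epsilon^2$, and only through $AB/C^2$. Three loops enter at order $\epsilon^3$.

Gauge and Galilean invariance make the phase appear in the combination $\mu-\dot\theta/2-(\nabla\theta)^2/4$. Hence $A\propto n/W$ and $C\propto\partial n/\partial W$ at every loop order, with $n$ regarded as a function of $\mu$ and $W$. Denoting two-loop contributions by $\delta$, we obtain
$$\frac{\delta\lambda}{\lambda}=\frac{\delta B-\delta A}{A}+\frac{2\,(\delta n-W\partial_W\delta n)}{n}.\tag{5}$$
The only two-loop quantities needed are thus static.

### 2.2 Gaussian contribution

In this subsection $\Delta=1$. We define
$$x=k^2,\quad w=2\mathbf k\cdot\mathbf q,\quad\bar\xi=x+q^2/4-\mu,\quad E_\pm=\sqrt{(\bar\xi\pm w/2)^2+1}.$$
The symbol $\langle\cdots\rangle$ stands for $\int_0^\infty x^{d/2-1}dx$ combined with the angular average. After removing the common factor $[8(4\pi)^{d/2}\Gamma(d/2)]^{-1}$, the GPF matrix elements [1,3] take the form
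$$\begin{aligned}M_\theta&=\langle(w^2-z^2)\,r\rangle,\qquad M_a=M_\theta+4\langle r\rangle,\\ M_x&=2z\left\langle\bar\xi\left[1-\frac{w^2}{(E_++E_-)^2}\right]r\right\rangle,\\ r&=\frac{2(E_++E_-)}{E_+E_-\,[(E_++E_-)^2-z^2]}.\end{aligned}\tag{6}$$
With $E^2=\bar\xi^2+1$, the kernel expands as $r=E^{-3}+z^2/(4E^5)+w^2r_2+w^4r_4+\dots$, where
$$r_2=\frac{2E^2-5}{8E^7},\qquad r_4=\frac{15E^4-70E^2\bar\xi^2+63\bar\xi^4}{128E^{11}}.$$
The angular averages of $w^2$ and $w^4$ are $4xq^2/d$ and $48x^2q^4/[d(d+2)]$. Expanding $\bar\xi$ about $\xi=x-\mu$, we find
$$\begin{aligned}&A=\tfrac4d\langle xE^{-3}\rangle,\qquad C=2\langle\xi E^{-3}\rangle,\qquad G=4I=4\langle E^{-3}\rangle,\\&B-A=\left\langle\partial_\xi E^{-3}+\tfrac{16}d\,x\,r_2\right\rangle.\end{aligned}\tag{7}$$

For arbitrary coupling, put $u=\mu/\sqrt{\mu^2+1}$. At $d=4$ the integrals are elementary:
$$\mu I=\frac u{1-u},\qquad B-A=-(1+u)-\frac{u(1+u)}{3(1-u)}.$$
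Since $A\simeq2/\epsilon$ and $C/A\simeq\frac d2(1-\epsilon\mu I/2)$, the Gaussian value of $\lambda$ is
$$\lambda_G=\frac14\left[1+\frac\epsilon3\,\frac{u(1+u)}{1-u}+O(\epsilon^2)\right].\tag{8}$$

In the unitarity window we go one order further. We expand in $\mu$ and use
$$\int_0^\infty x^p(1+x^2)^{-l}dx=\tfrac12\mathrm B\!\left(\tfrac{p+1}2,\,l-\tfrac{p+1}2\right).$$
This gives
$$\begin{aligned}A&=\tfrac2\epsilon\left[1+\left(\tfrac12\ln2-\tfrac14\right)\epsilon+O(\epsilon^2)\right],\\ C/A&=\tfrac d2\left[1-\tfrac12\epsilon\mu+O(\epsilon^3)\right],\\ B-A&=-1+\left(\tfrac5{12}-\tfrac12\ln2\right)\epsilon-\tfrac43\mu+O(\epsilon^2).\end{aligned}$$
Therefore $B/A=1-\epsilon/2+\epsilon^2/12-2\epsilon\mu/3$, and
$$\frac{AB}{C^2}=\frac14\left[1+\frac{\epsilon^2}{48}+\frac{\epsilon\mu}3+O(\epsilon^3)\right].\tag{9}$$

The remaining coefficients are needed only at $d=4$ and $\mu=0$:
$$\begin{aligned}&I=1,\qquad I'=I-\langle E^{-5}\rangle=\tfrac23,\\&A_4=\left\langle\tfrac x4\partial_\xi E^{-3}+2x^2r_2\right\rangle=-\tfrac12+\tfrac16=-\tfrac13,\\&C_2=\left\langle\tfrac12\partial_\xi(\xi E^{-3})+2x\xi r_2-\tfrac12x\xi E^{-5}\right\rangle=-\tfrac12+\tfrac16-\tfrac13=-\tfrac23,\\&B_4-A_4=\left\langle\tfrac18\partial_\xi^2E^{-3}+x\,\partial_\xi r_2+8x^2r_4\right\rangle=\tfrac18+\tfrac1{12}-\tfrac1{120}=\tfrac15.\end{aligned}$$
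We insert them into the dispersion equation to first order, using $A\simeq B\simeq C/2\simeq1/c^2$ and $z_0^2\simeq c^2q^2+q^4/4$:
$$\begin{aligned}z^2-z_0^2&=\frac{c^2}4\left[-(4c^2+q^2)\left(z_0^2+\tfrac13q^4\right)-q^2\left(\tfrac23z_0^2+\tfrac2{15}q^4\right)+\tfrac83q^2z_0^2\right]\\&=-c^6q^2-\tfrac13c^4q^4-\tfrac{13}{240}c^2q^6.\end{aligned}\tag{10}$$
With $c^2\simeq\epsilon/2$, Eqs. (9) and (10) yield
$$\lambda_G=\frac14\left[1-\left(\frac5{16}-\frac\mu{6c^2}\right)\epsilon^2+O(\epsilon^3)\right].\tag{11}$$

### 2.3 Two-loop contribution

There is one two-loop diagram, with one boson line and two hole lines [8]. In a static background $\phi(\mathbf x)$ it equals
$$\Omega_2=-g^2\int_0^\infty d\tau\int d\mathbf x\,d\mathbf y\;D(\mathbf x-\mathbf y,\tau)\,\mathcal G(\mathbf x,\mathbf y;\tau)^2.\tag{12}$$
The boson propagator $D$ has the Fourier transform $e^{-\tau(k^2/2-\mu_B)}$. For a uniform background, the hole propagator $\mathcal G$ has the transform $\frac12(1-\xi_k/E_k)e^{-\tau E_k}$. The diagram is finite at $d=4$, so we evaluate it there.

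Let $K_s=e^{s(\nabla^2+\mu)}$. For $\mu<-\Delta$, the expansion of $\mathcal G$ in the pair field converges. It is a sum over chains that alternate forward and backward in time:
$$\mathcal G=\sum_{N\ge1}(-1)^{N-1}\int\prod_{i=0}^Nda_i\prod_{j=1}^Ndb_j\;\delta(b-a-\tau)\,K_{a_0}\phi K_{b_1}\bar\phi K_{a_1}\cdots\phi K_{b_N}\bar\phi K_{a_N},\tag{13}$$
where $a=\sum a_i$ and $b=\sum b_j$. For a uniform field the chain reduces to $K_s$ with $s=a+b$. The simplex volumes $a^N/N!$ and $b^{N-1}/(N-1)!$ then give
$$\begin{aligned}\mathcal G&=\int_0^\infty\frac{da}b\,f(y)\,K_s,\qquad b=a+\tau,\qquad y=Wab,\\ f(y)&=\sum_{N\ge1}\frac{(-1)^{N-1}y^N}{N!\,(N-1)!}=\sqrt y\,J_1(2\sqrt y).\end{aligned}\tag{14}$$
The summed expressions extend to all $\mu<0$ by analyticity.

We use primes for the second hole line and put $t=\tau/2$. The spatial integral in Eq. (12) is Gaussian and gives $(4\pi)^{-4}Q^{-2}$, with $Q=ss'+t(s+s')$. For a polynomial $P$ in $N$ and $N'$, we define
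$$[\![P]\!]=\frac1W\int_0^\infty\frac{d\tau\,da\,da'}{bb'Q^2}\,e^{\mu(s+s')}\,P\,f(y)f(y'),\tag{15}$$
where $N$ acts as $y\partial_y$ and $N'$ as $y'\partial_{y'}$.

The uniform potential per unit volume is $-g^2(4\pi)^{-4}W[\![1]\!]$. Differentiation with respect to $\mu$, including the dependence through $\mu_B$, brings down $s+s'+2\tau=2(b+b')$. Since $g^4/(4\pi)^4=4\epsilon^2$, we have
$$\frac{\delta n-W\partial_W\delta n}n=4\epsilon^2\,[\![(b+b')(1-N-N')]\!].\tag{16}$$

**Gradient term.** The gradient energy has the form $K_a(\nabla\rho)^2+K_\theta\rho^2(\nabla\theta)^2$, with $K_a\propto B$ and $K_\theta\propto A$. At leading order $K_a=K_\theta=1/(2g^2)$.

We treat $\phi$ and $\bar\phi$ as independent, keep $\bar\phi=\Delta$, and modulate $\phi$ weakly. The gradient energy then reduces to $\frac14(K_a-K_\theta)(\nabla\phi)^2$, which is the combination needed in Eq. (5). At second order in the modulation, a momentum $\mathbf q$ enters the diagram at one $\phi$ vertex and leaves at another.

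We now use the electrical analogy for Feynman graphs, familiar also from the worldline method [13]. The diagram is a network of three parallel wires with resistances $s$, $s'$ and $t$. The Gaussian average of $e^{i\mathbf q\cdot(\mathbf x_j-\mathbf x_l)}$ equals $e^{-q^2R_{jl}}$, where $R_{jl}$ is the resistance between the two vertices.

For two vertices a distance $\sigma$ apart on the first wire,
$$R=\sigma-\sigma^2(s'+t)/Q.$$
For vertices on different wires, at distances $\sigma$ and $\sigma'$ from the same junction,
$$R=\sigma+\sigma'-\left[\sigma^2(s'+t)+\sigma'^2(s+t)+2t\sigma\sigma'\right]/Q.$$
Let $\mathcal R$ be the mean of $\sum_{j<l}R_{jl}$ over the vertex positions. The modulation multiplies the uniform integrand by $-\mathcal R\,(\nabla\phi)^2/W$. Consequently $\delta K_a-\delta K_\theta=4g^2(4\pi)^{-4}[\![\mathcal R]\!]$, and
$$\frac{\delta B-\delta A}A=32\epsilon^2\,[\![\mathcal R]\!].\tag{17}$$

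At fixed $a$ and $b$, the $a_i$ and $b_j$ are uniformly distributed on their simplices. A sum of $i$ out of $l$ uniform spacings of the unit interval has mean $i/l$ and mean square $i(i+1)/[l(l+1)]$. The $j$th $\phi$ vertex is preceded by $j$ segments of type $a$ and $j-1$ of type $b$. Summing over its position $\sigma_j$ and over pairs, we find
$$\begin{aligned}T_1&=\sum_j\overline{\sigma_j}=\frac{Ns-b}2,&T_2&=\sum_j\overline{\sigma_j^2}=\frac{(N-1)s^2+a^2}3,\\S_1&=\sum_{j<l}\overline{\sigma_l-\sigma_j}=\frac{(N-1)(Ns+b)}6,&S_2&=\sum_{j<l}\overline{(\sigma_l-\sigma_j)^2}=\frac{(N-1)(Ns^2+2b^2)}{12}.\end{aligned}$$
In terms of these sums,
$$\mathcal R=S_1+N'T_1-\frac{(s'+t)(S_2+N'T_2)+tT_1T_1'}Q+(\text{primed}\leftrightarrow\text{unprimed}).\tag{18}$$
Equations (5), (16) and (17) give the non-Gaussian correction for every $\mu\le0$:
$$\delta\lambda=\frac{\epsilon^2}4\,\kappa(\mu/\Delta),\qquad\kappa=8\,[\![\,4\mathcal R+(b+b')(1-N-N')\,]\!].\tag{19}$$

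**Evaluation at $\mu=0$.** Here $\delta n\propto W$ by dimensional analysis, so the contribution (16) vanishes. We measure $a$ and $a'$ in units of $\tau$. The remaining integral over $\tau$ is of Weber–Schafheitlin type [14]:
$$\int_0^\infty\frac{d\tau}{\tau^3}f(\tau^2y)f(\tau^2y')=\sqrt{yy'}\int_0^\infty\frac{d\tau}\tau J_1(2\tau\sqrt y)J_1(2\tau\sqrt{y'})=\tfrac12\min(y,y').$$
For $W=1$ it follows that
$$2[\![\mathcal R]\!]=\int_0^\infty\frac{da\,da'}{bb'Q^2}\,\mathcal R\min(y,y'),\tag{20}$$
where now $t=\frac12$, $b=a+1$, $s=2a+1$ and $Q=(4a+3)a'+3a+2$.

The derivatives in Eq. (20) act in the sense of distributions. To justify this, assign separate values $W$ and $W'$ to the two hole lines, and take $N=W\partial_W$ and $N'=W'\partial_{W'}$ outside the integral. Because $|f(y)|\le\mathrm{const}\cdot\min(y,y^{1/4})$, the undifferentiated integrals converge absolutely at $\mu=0$. Their derivatives therefore converge as distributions when $\mu\to0^-$. The original diagram is smooth in $\mu$, $W$ and $W'$, since the fermions are gapped, so the limit also holds pointwise.

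The polynomial $\mathcal R$ is quadratic in $N$ and $N'$. Acting on $\min(y,y')$, each of $N(N-1)$ and $N'(N'-1)$ gives $-y^2\delta(y-y')$, while $NN'$ gives $+y^2\delta(y-y')$. By Eq. (18), the coefficients of $N(N-1)$ and $NN'$ are, respectively,
$$\frac s6-\frac{s^2(s'+t)}{12Q},\qquad\frac{s+s'}2-\frac{s^2(s'+t)+s'^2(s+t)}{3Q}-\frac{tss'}{2Q}.$$
On the diagonal $s=s'$, the second minus twice the first equals $s/6$. There we also have $\delta(y-y')=\delta(a-a')/s$ and $Q=2p$, with $p=(a+1)(2a+1)$. The diagonal thus contributes
$$\frac1{24}\int_0^\infty\frac{a^2\,da}{p^2}.\tag{21}$$

For $a<a'$ we have $\min(y,y')=y$, so $(N,N')$ can be replaced by $(1,0)$:
$$\mathcal R(1,0)=b'\left[-\frac23+\frac{(s+t)(3b'+4a')+3ta}{6Q}\right]=-\frac{b'}{12}\left(1+\frac{6a+5}Q\right).$$
The region $a>a'$ contributes equally. Using $4p+6a+5=(4a+3)(2a+3)$, the two regions together give
$$-\frac16\int_0^\infty a\,da\int_a^\infty da'\left(\frac1{Q^2}+\frac{6a+5}{Q^3}\right)=-\frac1{48}\int_0^\infty\frac{a(2a+3)}{p^2}\,da.\tag{22}$$
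Adding Eqs. (21) and (22), we arrive at
$$\kappa(0)=32[\![\mathcal R]\!]=-\int_0^\infty\frac{a\,da}{(a+1)^2(2a+1)^2}=2-3\ln2.\tag{23}$$

The method can be tested in two ways. For the one-loop ring it gives $\mathcal R=a(N-1)(2N+1)/12$, which reproduces $B-A=-1$ of Sec. 2.2. For an immobile boson ($t=0$), Eq. (20) gives $\frac1{144}-\frac7{576}=-\frac1{192}$. In that case only the local hole propagator enters Eq. (12), and its Wigner–Kirkwood expansion independently gives
$$-\frac1{32}\int_0^\infty\left[(1+\tau)e^{-\tau}\mathrm K_1(\tau)-\tau\,\mathrm K_1^2(\tau)\right]d\tau=-\frac1{192},$$
where $\mathrm K_1$ is the modified Bessel function.

### 2.4 Soft fluctuations

In the unitarity window the soft field is $\phi/g=\sqrt{n_B}\,e^{i\theta}$. It describes bosons of unit mass with the interaction energy $e(n_B)\propto n_B^{3/2}$ [8,11]. Put $\eta=n_Be''$, which equals $c^2$ in equilibrium. Then $e=\frac43\eta n_B$, and $\eta^2/n_B=8\pi^2\epsilon^3$ is a constant.

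Fluctuations about a slowly varying solution feel the diagonal potential $U=e'+\eta-\mu_B$ and the anomalous potential $\Sigma=\eta e^{2i\theta}$. At second order in $\Sigma$, they contribute the energy density
$$-\frac12\int\frac{d^4k}{(2\pi)^4}\,\bar\Sigma\,\frac1{k^2+Y}\,\Sigma,\qquad Y=-i\partial_t-\tfrac14\nabla^2+2U.$$
The term linear in $Y$ is logarithmic in the range $\epsilon\Delta\ll k^2\ll\Delta$. It equals $\bar\Sigma Y\Sigma\,\ln(1/\epsilon)/(32\pi^2)$. Higher orders in $Y$ or $\Sigma$ converge at large $k$ and produce no logarithm.

We eliminate $\dot\theta$ by means of the equation of motion
$$\dot\theta+\tfrac12(\nabla\theta)^2+e'-\mu_B=\frac{\nabla^2\sqrt{n_B}}{2\sqrt{n_B}},$$
which amounts to a redefinition of $n_B$. Up to total derivatives,
$$\bar\Sigma Y\Sigma=2\eta^3+\eta^2\frac{\nabla^2\sqrt{n_B}}{\sqrt{n_B}}+\tfrac14(\nabla\eta)^2=8\pi^2\epsilon^3\left[2\eta n_B-\tfrac34(\nabla\sqrt{n_B})^2\right].$$
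The energy density $e+\frac12(\nabla\sqrt{n_B})^2$ is thereby changed into
$$\left(1-\tfrac38\epsilon^3\ln\epsilon\right)e+\left(1+\tfrac38\epsilon^3\ln\epsilon\right)\tfrac12(\nabla\sqrt{n_B})^2.\tag{24}$$
The first factor agrees with the logarithm in the equation of state found in Ref. [9]. The second factor multiplies $\lambda$.

The rest of the soft loop is $O(\epsilon^3)$. It does not spoil the definition of $\lambda$ as $q\to0$, because phonon loops are nonanalytic only at relative order $q^{d+1}$ [15].

### 2.5 Low-lying pair excitations

At given density and scattering length, two loops shift $\mu/\Delta$ by $O(\epsilon^2)$. By Eq. (8), this changes $\lambda_G$ only by $O(\epsilon^3)$. Hence, from the BEC regime to unitarity,
$$\lambda=\lambda_G+\frac{\epsilon^2}4\,\kappa(\mu/\Delta)+O(\epsilon^3\ln\epsilon),\tag{25}$$
where $\lambda_G$ is the complete Gaussian value at the saddle point. GPF is thus exact through first order in $\epsilon$, and Eq. (19) is its leading error.

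In the unitarity window $\kappa$ may be replaced by $\kappa(0)$. Combining Eqs. (10), (11), (23) and (24), we obtain for $q=O(c)$
$$\boxed{\begin{aligned}\omega_q^2&=c^2q^2+\lambda q^4-\frac{13\,\epsilon^2}{960}\,\frac{q^6}{c^2}+O(\epsilon^3c^4),\\\lambda&=\frac14\left[1-\left(3\ln2-\frac{27}{16}-\frac\mu{6c^2}\right)\epsilon^2+\frac38\,\epsilon^3\ln\epsilon+O(\epsilon^3)\right].\end{aligned}}\tag{26}$$
Here $c$ is the exact zero-temperature sound velocity. The scattering length enters through $\mu/c^2\simeq1-\varepsilon_b/(2c^2)$. Beliaev damping belongs to the $O(\epsilon^3)$ remainder.

At unitarity $c^2=4\mu/d$, and
$$\lambda=\frac14\left[1-\left(3\ln2-\frac{89}{48}\right)\epsilon^2+\frac38\,\epsilon^3\ln\epsilon+O(\epsilon^3)\right].\tag{27}$$
The coefficient of $\epsilon^2$ in the bracket is $-0.2253$. The Gaussian part is $-7/48=-0.1458$ and the two-loop part is $-0.0794$. GPF therefore misses about a third of the leading deviation from the molecular value, and it overestimates the convexity of the branch.

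The spectrum (26) also holds at temperatures $T=O(c^2)$, for any fixed ratio $|\zeta|/\Delta<1$. In this range the superfluid is the equilibrium phase [8]. The imbalance enters only through the fermionic occupation numbers, which are of order $e^{-(\Delta-|\zeta|)/T}$ and hence exponentially small in $1/\epsilon$. Thermal bosons are soft, so they modify only the $O(\epsilon^3)$ remainder. This statement concerns $q\sim c$; the limit $q\to0$ at fixed $T>0$ is hydrodynamic.

## 3 Parameters of state

### 3.1 Gradient energy

The density functional contains a term $\lambda_W(\nabla n)^2/(8mn)$. Its coefficient follows from the static response,
$$\chi^{-1}(q)=\chi^{-1}(0)+\lambda_Wq^2/(2n)+\dots$$
The model of Ref. [2] uses a single parameter for $\lambda_W$ and $\lambda$, and the two are indeed equal through order $\epsilon$ [10].

We work in the unitarity window, with $\Delta=1$ and densities in units of $[(4\pi)^{d/2}\Gamma(d/2)]^{-1}$. Then $n=A/2$, and the density–amplitude vertex is $2\langle\bar\xi r\rangle=C-q^2/3$. To the required accuracy,
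$$\chi(q)=I+\frac{(C-q^2/3)^2}{G+Bq^2}.$$
Expansion in $q^2$ gives
$$\lambda_W=\frac{AB}{C^2}\left(1+\frac8{3BC}-\frac8{C^2}\right)=\frac{AB}{C^2}\left(1-\frac{\epsilon^2}6\right).$$
By Eq. (10), $\lambda=(AB/C^2)(1-\epsilon^2/3)$. The two-loop and logarithmic terms are common to both quantities, so
$$\lambda_W-\lambda=\frac{\epsilon^2}{24}+O(\epsilon^3).\tag{28}$$
At unitarity,
$$\lambda_W=\frac14\left[1-\left(3\ln2-\frac{97}{48}\right)\epsilon^2+\frac38\,\epsilon^3\ln\epsilon+O(\epsilon^3)\right].\tag{29}$$
The Gaussian coefficient of $\epsilon^2$ in this bracket is $+1/48$, whereas the full one is $-0.0586$. For this quantity GPF gives the wrong sign of the leading correction.

Equations (27) and (29) fix both next-to-leading-order constants of the Son–Wingate effective theory [15]. The difference (28) is proportional to their constant $c_2$, which vanished at the order of Ref. [10].

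Symmetry provides an independent check of Eq. (28). At unitarity, the only other term at this order can be written as the square of the traceless strain rate [15,16]. If it multiplies the transverse superfluid response by $1-hq^2$, it multiplies the longitudinal one by $1-2(1-1/d)hq^2$. This requires
$$\lambda_W-\lambda=2(1-1/d)\,hc^2.$$
The one-loop current correlator gives $nh=\frac1{12}\langle x^2E^{-5}\rangle=\frac1{18}$, so $h=\epsilon/18$. With $c^2=\epsilon/2$ we recover $\epsilon^2/24$.

### 3.2 Thermodynamic functions and superfluid density

For $T=O(c^2)$, the thermal part of the pressure is given by one soft loop:
$$P(\mu,\zeta,T)-P(\mu,0,0)=-T\int\frac{d^dq}{(2\pi)^d}\ln\left(1-e^{-\omega_q/T}\right).\tag{30}$$
Here $\omega_q$ is the spectrum (26), with its $q^6$ term treated to first order. A second soft loop is smaller by $O(\epsilon^3\ln\epsilon)$, and the fermionic contribution is exponentially small. The fermion-boson model of Refs. [1,2] is therefore accurate through relative order $\epsilon^2$ when this spectrum is used.

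For $T\ll c^2$ we substitute $q\simeq(\omega/c)[1-\lambda\omega^2/(2c^4)]$. With $\zeta_R$ the Riemann function, we define
$$P_0=\frac{\Gamma(\frac{d+1}2)\,\zeta_R(d+1)\,T^{d+1}}{\pi^{(d+1)/2}c^d},\qquad X=\frac{\zeta_R(d+3)}{\zeta_R(d+1)}\,\frac{\lambda T^2}{2c^4}.$$
The entropy density and Landau's normal mass density are then
$$\begin{aligned}S&=(d+1)\frac{P_0}T\left[1-d(d+2)(d+3)X+\dots\right],\\\rho_n&=(d+1)\frac{P_0}{c^2}\left[1-(d+2)(d+3)(d+4)X+\dots\right].\end{aligned}\tag{31}$$
The superfluid density is $n-\rho_n/m$. These expansions have the standard phonon form; the new input is the value of $\lambda$.

### 3.3 Sound velocities

At low temperatures the first sound velocity equals $c$, up to terms of relative order $T^{d+1}$. To the same accuracy, two-fluid hydrodynamics gives $u_2^2=S^2/(\rho_n\,\partial S/\partial T)$ for second sound. From Eq. (31),
$$u_2^2=\frac{c^2}d\left[1+3(d+2)(d+3)\,\frac{\zeta_R(d+3)}{\zeta_R(d+1)}\,\frac{\lambda T^2}{c^4}+\dots\right].\tag{32}$$
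The non-Gaussian terms of Eq. (27) thus reduce the initial rise of $u_2$ with temperature.

## 4 Conclusions

We have derived the spectrum of pair excitations beyond Gaussian fluctuations in the expansion about four dimensions. The leading correction to GPF is given by Eq. (19) for couplings from the BEC regime to unitarity. Near unitarity, the spectrum is obtained in closed form through order $\epsilon^2$, together with the logarithm of the next order. The same calculation gives the gradient term of the density functional and the first nonzero difference between the static and dynamic gradient parameters.

The results are restricted to $T\lesssim mc^2$ and to an imbalance below the gap. They do not settle the sign of $\lambda$ in three dimensions. Setting $\epsilon=1$ in Eq. (27) gives $0.19$, but the same truncation of the Gaussian theory gives $0.21$ instead of its actual value $0.084$, so higher orders are important. Adding the two-loop term to the three-dimensional Gaussian value gives about $0.06$. This favors a weakly convex branch, but it is an uncontrolled estimate.
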